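# The possible Whitney ball counts of a compact set, and a Besicovitch–Taylor theorem in higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Käenmäki, Lehrbäck and Vuorinen proved that the Minkowski dimensions of a compact porous set are the growth exponents of the Whitney ball count of its complement. We determine what happens without porosity. In $\mathbb R^d$, $d\ge2$, and in every complete Ahlfors regular space of dimension greater than one with a 1-Poincaré inequality, we characterize the Whitney counts of compact null sets up to multiplicative constants. For each count we find all possible Hausdorff dimensions of the set. We deduce the exact joint range of the Hausdorff, lower spherical, lower Minkowski and upper Minkowski dimensions. We also weaken the porosity hypothesis in general quasiconvex doubling spaces.

## 1. Introduction

Let $X$ be a doubling metric space, with distance $|x-y|$. Balls are closed unless stated otherwise. Put
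$$r_k=2^{-k},\qquad \delta_S(x)=\operatorname{dist}(x,S),\qquad S(\rho)=\{\delta_S\le\rho\}.$$
Let $N(S,\rho)$ be the least number of balls of radius $\rho$ that cover $S$. For sequences, $\lesssim$ and $\asymp$ refer to all large indices, with constants independent of the indices.

Let $E\subsetneq X$ be nonempty and compact. As in [KLV], a *Whitney cover* is a cover of $X\setminus E$ with bounded overlap by balls $B(x,\delta_E(x)/8)$, $x\notin E$. A ball has *generation* $k$ if its radius lies in $(r_{k+1},r_k]$. Let $W_k(E)$ be the number of balls of generation $k$, and write
$$s=\liminf_{k\to\infty}\frac{\log_2W_k(E)}k,\qquad \bar s=\limsup_{k\to\infty}\frac{\log_2W_k(E)}k,$$
$$h=\dim_HE,\qquad a=\underline{\dim}_ME,\qquad b=\overline{\dim}_ME.$$

### Previous results

Käenmäki, Lehrbäck and Vuorinen proved that $s=a$ and $\bar s=b$ if $X$ is quasiconvex and $E$ is porous [KLV, Theorem 4.1]. Without porosity they obtained $s\le a$, and also $\bar s=b$ for null sets in Ahlfors regular spaces [KLV, Theorem 4.2]. In $\mathbb R^d$ the latter is due to Martio and Vuorinen [MV].

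In $\mathbb R^d$, the number $s$ equals the lower spherical dimension, which is defined through the surface area of parallel sets [KLV, Theorem 5.1]. The following is known about it.

* Rataj and Winter [RW1] proved $\frac{d-1}d a\le s\le a$. They also proved $s=a$ when the lower and upper Minkowski contents are positive and finite in some dimension less than $d$ [RW2].
* Winter [W] realized every pair with $d-1<s<a<d$, each with one particular value of $b$.
* The pair $(s,a)=(d-1,d)$ is realized in [KLV, Proposition 5.3].

Much more is known on the line, where the gap lengths play the role of the Whitney count. Besicovitch and Taylor [BT] showed that the Hausdorff dimensions of compact null sets with prescribed gap lengths fill an explicit interval $[0,\alpha]$. See [F1, §3.2] for box dimensions and [ACM] for a recent survey.

### New results

In Theorems 1–3, $X$ is complete and carries a measure with $\mu(B(x,r))\asymp r^Q$ for $0<r<\operatorname{diam}X$, where $Q>1$. We also assume the 1-Poincaré inequality
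$$\int_B|f-f_B|\,d\mu\le Ct\int_{\lambda B}\operatorname{Lip}f\,d\mu$$
for Lipschitz functions $f$ and balls $B$ of radius $t$. Here $\operatorname{Lip}f$ is the pointwise Lipschitz constant and $\lambda\ge1$ is fixed. Such a space is proper and quasiconvex [HKST]. Examples include $\mathbb R^d$ for $d\ge2$, with $Q=d$, and the Heisenberg groups.

A nonempty compact null set $E$ *realizes* a positive sequence $w=(w_k)$ if $W_k(E)\asymp w_k$ for some Whitney cover. The sets we construct have this property for every Whitney cover. Define the "volume" and "perimeter" of $w$ by
$$V_k=\sum_{j\ge k}w_jr_j^Q,\qquad P_k=w_kr_k^{Q-1}.$$

**Theorem 1.** *A positive sequence $w$ is realized by some set if and only if*

* **(A1)** $w_j\lesssim w_k$ *for* $j\le k$;
* **(A2)** $V_k<\infty$;
* **(A3)** $V_k^{(Q-1)/Q}\lesssim P_k$.

*In that case it is realized by a countable compact set.*

We call such sequences *admissible*. For $0<p<Q$ put
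$$\Lambda_k(p)=\begin{cases}w_kr_k^p,&p\le Q-1,\\ V_k^{\,p-Q+1}P_k^{\,Q-p},&p\ge Q-1.\end{cases}$$
Let $h^*(w)$ be the supremum of those $p\in(0,Q)$ with $\liminf_k\Lambda_k(p)>0$, where $\sup\emptyset=0$.

**Theorem 2.** *Let $w$ be admissible.*

1. *For $0<p<Q$, some set realizing $w$ has $\mathcal H^p(E)>0$ if and only if $\liminf_k\Lambda_k(p)>0$.*
2. *The Hausdorff dimensions of the sets realizing $w$ form exactly the interval $[0,h^*(w)]$.*

**Theorem 3.** *A quadruple $(h,s,a,b)$ is attained by a nonempty compact null set if and only if $0\le h\le a\le b\le Q$, $0\le s\le a$, and the following three conditions hold:*
$$s\ge\frac{Q(Q-1)\,a}{Q(Q-1)+a},\tag{I}$$
$$s(Q-a)\ge a(Q-b),\tag{II}$$
$$\text{if }h>s,\text{ then }\ s\ge Q-1\ \text{ and }\ (s-Q+1)(Q-h)\ge(h-Q+1)(Q-b).\tag{III}$$

To my knowledge, these three theorems are new even in the plane. We note some consequences.

* Inequality (I) is the optimal lower bound for $s$ in terms of $a$. It is strictly stronger than the Rataj–Winter bound whenever $0<a<Q$.
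* If the Minkowski dimension exists and is less than $Q$, then (II) gives $s=a$, with no porosity assumption. The counterexample in [KLV] to Winter's question on this point therefore had to have full dimension.
* Prescribing the Whitney count can force the Hausdorff dimension below the lower Minkowski dimension. By (III), this happens whenever $s<\min\{a,Q-1\}$.

Two of the inequalities have antecedents. The one-dimensional analogue of (II) is essentially in [F1, §3.2]. In $\mathbb R^d$, (I) can also be derived from the Falconer–Howroyd bound for box dimensions of projections [FH, F2], because the projections of the generation-$k$ balls onto a hyperplane cover the projection of $E$.

Our last theorem extends [KLV, Theorem 4.1] in its original setting. Let $\tau(E)\in[0,\infty]$ be the supremum of those $t>0$ such that, for every $\varepsilon>0$,
$$\sum_{B\cap B(x,r)\ne\emptyset}\operatorname{rad}(B)^t\ge c_\varepsilon r^{t+\varepsilon}\tag{1}$$
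with $c_\varepsilon>0$, uniformly for $x\in E$ and small $r$. The sum is over Whitney balls.

**Theorem 4.** *Let $X$ be any quasiconvex doubling space, and let $E\subsetneq X$ be nonempty and compact. If $\bar s<\tau(E)$, then*
$$b=\bar s\qquad\text{and}\qquad s\le a\le\frac{s}{1-(\bar s-s)/\tau(E)}.$$

Suppose that every ball $B(x,r)$ centred on $E$ contains a point at distance at least $r^{1+o(1)}$ from $E$, uniformly in $x$. A single term of (1) then shows that $\tau(E)=\infty$, so $s=a$ and $\bar s=b$. This covers all porous sets, and even some Cantor sets of positive measure.

## 2. Basic estimates and proof of Theorem 4

Write $W_k=W_k(E)$ and $N_k=N(E,r_k)$. On a Whitney ball of radius $r$ we have $7r\le\delta_E\le9r$. This gives two facts.

* **(W1)** Every ball of generation $k$ lies in $\{\frac72r_k<\delta_E\le9r_k\}$.
* **(W2)** Every Whitney ball that meets $\{5r_k\le\delta_E\le7r_k\}$ has generation $k$.

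In a $Q$-regular space, a maximal $\rho$-separated subset of a nonempty compact set $S$ shows that, for small $\rho$ and all $L\ge1$,
$$\mu(S(\rho))\asymp\rho^QN(S,\rho),\qquad \mu(S(L\rho))\le CL^Q\mu(S(\rho)).\tag{2}$$

**Lemma 5.** *If $X$ is doubling and quasiconvex, then $1\le W_j\lesssim W_k\lesssim N_k$ for all large $j\le k$. If moreover $X$ is $Q$-regular and $\mu(E)=0$, then*
$$r_k^QN_k\asymp\mu(E(r_k))\asymp\sum_{j\ge k}W_jr_j^Q.\tag{3}$$

*Proof.* For fixed $R$, only boundedly many balls of generation $j$ are centred in a given ball of radius $Rr_j$. To see this, cover that ball by boundedly many balls of radius $r_j/2$. All generation-$j$ balls centred in one of these contain its centre, so bounded overlap applies. Together with (W1), this gives $W_k\lesssim N_k$. Connectedness and (W2) give $W_j\ge1$ for large $j$.

Let $j<k$, and let $x$ be the centre of a ball of generation $j$. Then $\delta_E(x)>8r_k$, and $x$ is joined to $E$ by a curve of length at most $Cr_j$. This curve contains a point with $\delta_E=5r_k$, which lies in a ball of generation $k$. By the first paragraph, the resulting map from generation $j$ to generation $k$ has bounded multiplicity. Hence $W_j\lesssim W_k$.

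Finally, the balls of generations $j\ge k$ cover $E(r_k)\setminus E$, lie in $E(9r_k)$, and have bounded overlap. So (3) follows from (2). ∎

*Proof of Theorem 4.* Lemma 5 gives $s\le a$ and $\bar s\le b$. Take $\bar s<u<t$ with $t$ satisfying (1).

Sum (1), with $r=r_i$, over a maximal $r_i$-separated subset of $E$. Each Whitney ball that occurs has generation at least $i$ and occurs boundedly many times. Hence
$$N_i\lesssim2^{\varepsilon i}\sum_{j\ge i}2^{-(j-i)t}W_j.$$
Since $W_j\lesssim2^{uj}$, we get $b\le u+\varepsilon$, and therefore $b=\bar s$.

Split the sum at $k\ge i$ and use Lemma 5 on the first part:
$$N_i\lesssim2^{\varepsilon i}\bigl(W_k+2^{uk-(k-i)t}\bigr).$$
Put $\theta=1-(u-s)/t\in(0,1)$ and $i=\lfloor\theta k\rfloor$. Let $k\to\infty$ along a sequence with $W_k=2^{(s+o(1))k}$. This gives $a\le\varepsilon+s/\theta$. Now let $\varepsilon\to0$, $u\to\bar s$ and $t\to\tau(E)$. ∎

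From now on, $X$ is as in Theorems 1–3.

## 3. Necessity in Theorems 1 and 2

Let $E$ realize $w$. Lemma 5 gives (A1), (A2) and $\mu(E(r_k))\asymp V_k$. The next lemma adapts the stopping-time proof of Gustin's boxing inequality [Gus, KKST]. It is the only place where the Poincaré inequality is used directly.

**Lemma 6.** *For large $k$, the set $E$ has a cover by balls of radii $t_i\ge r_k$ with*
$$\sum_it_i^{Q-1}\lesssim P_k,\qquad\sum_it_i^Q\lesssim V_k.$$

*Proof.* Put
$$f=\min\{1,(6-\delta_E/r_k)_+\},\qquad A=\{5r_k\le\delta_E\le6r_k\},\qquad g=r_k^{-1}\mathbf 1_A.$$
Then $\operatorname{Lip}f\le g$. By (W2), $\int g\,d\mu\lesssim P_k$. By (2) and (3), $\int f\,d\mu\lesssim V_k\to0$.

For $x\in E$, let $t=t(x)$ be the least number of the form $2^ir_k$, $i\ge0$, for which the mean $f_B$ over $B=B(x,t)$ is at most $1/2$. For large $k$ this number exists and is bounded by a fixed small constant, because $\int f\,d\mu\to0$.

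Since $f=1$ on $B(x,r_k)$, we have $t\ge2r_k$. Minimality and doubling then give $c\le f_B\le1/2$ for a fixed $c>0$. In particular,
$$t^Q\lesssim\int_Bf\,d\mu.$$
Outside $A$ we have $f\in\{0,1\}$, so $|f-f_B|\ge c$ there. On $A$ we have $tg\ge1$. Therefore
$$c\,\mu(B)\le\int_B|f-f_B|\,d\mu+t\int_Bg\,d\mu\lesssim t\int_{\lambda B}g\,d\mu,$$
and so $t^{Q-1}\lesssim\int_{\lambda B}g\,d\mu$.

By the $5r$-covering lemma, there is a disjoint family of the balls $\lambda B$ whose fivefold enlargements cover $E$. Sum the two estimates over this family. ∎

The doubles of the balls in Lemma 6 cover $E(r_k)$. Hence
$$V_k\lesssim\sum t_i^Q\le\Bigl(\sum t_i^{Q-1}\Bigr)^{Q/(Q-1)}\lesssim P_k^{Q/(Q-1)},$$
which is (A3).

We also have $\sum t_i^p\lesssim\Lambda_k(p)$. For $p\le Q-1$ this follows from $t_i\ge r_k$, and for $p>Q-1$ from Hölder's inequality. Since $\sup_it_i\lesssim V_k^{1/Q}\to0$, we conclude that
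$$\mathcal H^p(E)\le C\liminf_k\Lambda_k(p).\tag{4}$$
This proves necessity in Theorem 2(1) and the bound $\dim_HE\le h^*(w)$.

## 4. Nested sets with thin boundaries

For $\Omega\subset X$, let $\partial_\rho\Omega$ be the set of points $x$ such that the open ball of radius $\rho$ about $x$ meets both $\Omega$ and $X\setminus\Omega$.

We use a standard way of choosing thin boundaries (compare [T, Chapter 9]). For a nonempty compact set $S$ and small $r$, there is $t\in(r,2r)$ such that
$$\mu(\partial_\rho S(t))\le C\frac\rho r\,\mu(S(r))\qquad(0<\rho\le r).\tag{5}$$
Indeed, let $\nu$ be the image of $\mu|_{S(3r)}$ under $\delta_S$. The weak $(1,1)$ maximal inequality on $\mathbb R$ gives $t\in(r,2r)$ with $\nu([t-\rho,t+\rho])\le C\rho\,\nu(\mathbb R)/r$ for all $\rho>0$. Since $\partial_\rho S(t)\subset\{|\delta_S-t|\le\rho\}$, estimate (5) follows from (2).

We need such sets of *every* small volume, and they must be nested. The next lemma provides them. It is in the spirit of the sweepouts in [Gut].

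**Lemma 7.** *Let $F$ be a nonempty compact null set. There is an increasing family of Borel sets $\Omega(v)\supset F$, $0<v\le v_0$, such that $\mu(\Omega(v))=v$ and $\sup_{\Omega(v)}\delta_F\to0$ as $v\to0$. Moreover, for $0<\rho\le\ell$,*
$$\Omega(v)\not\subset F(\ell)\quad\Longrightarrow\quad\mu(\partial_\rho\Omega(v))\le C\rho v/\ell.\tag{6}$$

*Proof.* **Construction.** Fix a large $m_0$. For $m\ge m_0$, let $U_m=F(t_m)$, where $t_m\in(r_m,2r_m)$ is given by (5). These sets decrease to $F$ and have positive measure. Put $v_0=\mu(U_{m_0})$.

For each $j\ge m_0$, take a maximal $r_j$-separated subset of $U_{m_0}$. About its points choose balls $B_{j,1},\dots,B_{j,n_j}$ with radii in $(r_j,2r_j)$ given by (5). They cover $U_{m_0}$, and
$$\mu(\partial_\rho B_{j,i})\le C\rho r_j^{Q-1}\qquad(\rho\le r_j).$$
Let $i_j(x)$ be the least $i$ with $x\in B_{j,i}$. On the shell $A_m=U_m\setminus U_{m+1}$ define
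$$\varphi_m(x)=\sum_{j\ge m}i_j(x)\prod_{l=m}^j(2n_l)^{-1}.$$
This Borel function is strictly increasing with respect to the lexicographic order of the addresses $(i_m(x),i_{m+1}(x),\dots)$. Distinct points have distinct addresses, and $\mu$ has no atoms. Hence $\sigma\mapsto\mu\{x\in A_m:\varphi_m(x)\le\sigma\}$ is continuous.

For $\mu(U_{m+1})<v\le\mu(U_m)$, set
$$\Omega(v)=U_{m+1}\cup\{x\in A_m:\varphi_m(x)\le\sigma\},$$
with the least $\sigma$ that gives measure $v$. All assertions except (6) are now clear.

**Boundary estimate.** Write $\Omega=\Omega(v)$. By (2),
$$r_m^Q\lesssim\mu(F(5r_m))\lesssim v.$$
The hypothesis of (6) forces $\ell<2r_m$. So it suffices to prove $\mu(\partial_\rho\Omega)\lesssim\rho v/r_m$ for $\rho\le2r_m$. If $\rho>r_{m+1}$, this follows from $\partial_\rho\Omega\subset F(4r_m)$. Assume therefore that $r_{n+1}<\rho\le r_n$ with $n\ge m+1$.

For $j\ge m$, a *$j$-cell* is the set of all points of $A_m$ with given values of $i_m,\dots,i_j$. Its diameter is at most $4r_j$. We regard $A_m$ as the only $(m-1)$-cell. Call a cell *split* if it meets both $\Omega$ and its complement. Since $\varphi_m$ orders the $j$-cells linearly, at most one $j$-cell is split for each $j$.

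Let $x\in\partial_\rho\Omega$. Choose $y\in\Omega$ and $z\notin\Omega$ at distance less than $\rho$ from $x$. There are three possibilities.

* One of $y,z$ lies outside $A_m$. Then $x\in\partial_\rho U_m\cup\partial_\rho U_{m+1}$.
* Both lie in the split $n$-cell. The set of such $x$ has measure $O(\rho^Q)$.
* Both lie in $A_m$, and their addresses first differ at some $j\in[m,n]$. Then some ball $B_{j,i}$ contains exactly one of them. This ball meets the split $(j-1)$-cell, and $x\in\partial_\rho B_{j,i}$.

In the last case there are $O(1)$ possible balls for each $j>m$. For $j=m$ there are $O(vr_m^{-Q})$, since their centres are $r_m$-separated points of $F(4r_m)$. Thus
$$\mu(\partial_\rho\Omega)\lesssim\frac{\rho v}{r_m}+\rho^Q+vr_m^{-Q}\rho r_m^{Q-1}+\rho\sum_{j>m}r_j^{Q-1}\lesssim\frac{\rho v}{r_m},$$
because $Q>1$ and $r_m^Q\lesssim v$. ∎

The next lemma lets us produce Whitney balls of an exactly prescribed generation. In $\mathbb R^d$ an open ball would do.

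**Lemma 8.** *For $y\in X$ and small $r$, there is an open set $H\subset B(y,5r)$ with*
$$5r\le\max_x\operatorname{dist}(x,X\setminus H)<6r.$$

*Proof.* Let $H_0$ be the open ball of radius $5r$ about $y$. Define
$$H_{n+1}=\{x:\operatorname{dist}(x,X\setminus H_n)>r\},\qquad I_n=\max_x\operatorname{dist}(x,X\setminus H_n).$$
The maxima exist because $X$ is proper. We have $I_0\ge5r$ and $I_{n+1}\ge I_n-r$.

By quasiconvexity, all points of $H_0$ are joined to $X\setminus H_0$ by curves of bounded length. So $H_n$ is eventually empty. Take $H=H_n$ for the last $n$ with $I_n\ge5r$. ∎

## 5. Realizing a prescribed count

For admissible $w$, put
$$\ell_k=V_k/P_k,\qquad M_k=V_k/\ell_k^Q=P_k^Q/V_k^{Q-1}.$$
Thus $M_k$ balls of radius $\ell_k$ have total volume about $V_k$ and total perimeter about $P_k$. Clearly $\ell_k\ge r_k$. Condition (A3) says that $M_k\gtrsim1$, and hence $\ell_k\to0$. Note also that $\Lambda_k(p)=M_k\ell_k^p$ for $p\ge Q-1$.

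**Proposition 9.** *Let $w$ be admissible. Let $F\neq\emptyset$ and $G$ be disjoint compact null sets such that*
$$N(F,\ell_k)\lesssim M_k,\qquad N(G,r_k)\lesssim w_k.$$
*Then there is a countable set $Z$ such that $E=F\cup G\cup Z$ is compact and $W_k(E)\asymp w_k$ for every Whitney cover.*

*Proof.* **Step 1: reduction.** The hypotheses are unchanged if $w$ is replaced by a comparable sequence. By (A1), we may therefore assume that $w$ is nondecreasing and that its values are powers of two.

If $w$ is bounded, then $M_k\asymp1$, so $F$ and $G$ are finite. In this case $Z=\emptyset$ works, by Lemma 5. Otherwise the set $J=\{j:w_j>w_{j-1}\}$ is infinite. Put
$$u_k=w_kr_k^Q=r_kP_k,\qquad T_k=\sum_{j\in J,\ j>k}u_j.$$
Summing geometric series gives
$$0<T_k\le V_k\le2(u_k+T_k),\qquad\sum_{j\in J,\ j\le k}w_j\le2w_k.\tag{7}$$

**Step 2: nested regions.** Apply Lemma 7 to $F$. For a large constant $L\ge20$, define
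$$\Omega_k=\Omega(L^{Q+1}T_k),\qquad\Gamma_k=\partial_{20r_k}\Omega_k\qquad(k\ge k_0).$$
Here $k_0=k_0(L)$ is so large that these sets are defined and $\Omega_{k_0}\cap G=\emptyset$. We claim that
$$\mu(\Gamma_k)\le CL^Qu_k,\tag{8}$$
with $C$ independent of $k$ and of the large number $L$.

If $\Omega_k\not\subset F(L\ell_k)$, then (6) gives
$$\mu(\Gamma_k)\le Cr_k\frac{L^{Q+1}V_k}{L\ell_k}=CL^Qu_k.$$
Otherwise $\Omega_k\cup\Gamma_k\subset F(2L\ell_k)$. By the hypothesis on $F$ and by (7),
$$\mu(F(2L\ell_k))\le CL^QM_k\ell_k^Q\le C_1L^Q(u_k+T_k).$$
Since $\mu(\Omega_k)=L^{Q+1}T_k$, we get $LT_k\le C_1(u_k+T_k)$. For $L\ge2C_1$ this forces $T_k\le u_k$, and (8) follows again.

For $j\in J$ with $j>k_0$, put
$$D_j=\Omega_{j-1}\setminus\Omega_j,\qquad D_j^\circ=D_j\setminus(\Gamma_{j-1}\cup\Gamma_j).$$
Then $\mu(D_j)=L^{Q+1}u_j$. By (8) and $u_{j-1}\le2^Qu_j$, we can fix $L$ so large that $\mu(D_j^\circ)\ge u_j$ for all these $j$. From now on, constants may depend on $L$.

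The sets $D_j$ are disjoint, and $\Omega_k\setminus F$ is the union of those with $j>k$. The open ball of radius $20r_j$ about any point of $D_j^\circ$ lies in $D_j$.

**Step 3: the set.** Let $Y_j$ be a maximal $20r_j$-separated subset of $D_j^\circ$. Then $\#Y_j\gtrsim w_j$. For $y\in Y_j$, let $H_y$ be given by Lemma 8 with $r=r_j$. Let $Z_j$ be a maximal $r_j$-separated subset of
$$D_j\setminus\bigcup_{y\in Y_j}H_y,$$
and put $Z=\bigcup_jZ_j$.

The open balls of radius $r_j/2$ about the points of $Z_j$ are disjoint and lie in $D_j\cup\Gamma_{j-1}\cup\Gamma_j$. Hence
$$\#Z_j\lesssim w_j.\tag{9}$$
Since $\sup_{Z_j}\delta_F\to0$, the set $E=F\cup G\cup Z$ is compact.

We next check that
$$\delta_E<7r_j\quad\text{on }D_j.\tag{10}$$
At points of $D_j$ outside the holes $H_y$, we have $\delta_E<r_j$. If $x\in H_y$, choose $x'\notin H_y$ with $|x-x'|<6r_j$. Then $|x'-y|<11r_j$, so $x'$ lies in $D_j$ and in no other hole. This proves (10).

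**Step 4: lower bound.** Each hole $H_y$, $y\in Y_j$, is disjoint from $E$. By Lemma 8 and (10), it contains a point with $5r_j\le\delta_E<7r_j$. These points are $10r_j$-separated, so by (W2) they lie in distinct balls of generation $j$. Hence $W_j(E)\gtrsim w_j$ for large $j\in J$.

For general large $k$, let $j$ be the last element of $J$ with $j\le k$. Lemma 5 gives $W_k(E)\gtrsim W_j(E)\gtrsim w_j=w_k$.

**Step 5: upper bound.** By (10), $\delta_E<\frac72r_k$ on $\Omega_k$. By (W1), the balls of generation $k$ therefore miss $\Omega_k$ and lie in $E(9r_k)$. Since $E\subset\Omega_k\cup G\cup\bigcup_{j\le k}Z_j$, they lie in
$$\Gamma_k\ \cup\ G(9r_k)\ \cup\bigcup_{j\in J,\ k_0<j\le k}Z_j(9r_k).$$
By (7), (8), (9) and the hypothesis on $G$, this set has measure $O(w_kr_k^Q)$. Bounded overlap gives $W_k(E)\lesssim w_k$. ∎

*Proof of Theorem 1.* Necessity was proved in Section 3. For sufficiency, apply Proposition 9 with $F$ a single point and $G=\emptyset$. ∎

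*Proof of Theorem 2.* In view of (4), only the existence statements remain.

We use standard regular Cantor sets (compare [MS]). Given $x_0\in X$ and $0<p<Q$, there is a compact set $C_p\ni x_0$ such that
$$N(C_p,r)\lesssim r^{-p}\ \text{ for small }r,\qquad\mathcal H^p(C_p\cap B(x_0,\varepsilon))>0\ \text{ for all }\varepsilon>0.$$
To construct it, take a large integer $n$ and put $\theta=n^{-1/p}$. A maximal $4\theta r$-separated subset of $B(x,r/2)$ containing $x$ has at least $c\theta^{-Q}\ge n$ points. So every small ball of radius $r$ contains $n$ balls of radius $\theta r$ at mutual distances at least $2\theta r$, one of them concentric with it. Iterate this from a small ball about $x_0$. The covering bound is immediate, and the measure bound follows from the mass distribution principle. The set $C_p$ is null because $p<Q$.

(1) Suppose $\liminf_k\Lambda_k(p)>0$. If $p>Q-1$, then $N(C_p,\ell_k)\lesssim\ell_k^{-p}\lesssim M_k$. We apply Proposition 9 with $F=C_p$ and $G=\emptyset$. If $p\le Q-1$, then $N(C_p,r_k)\lesssim w_k$. We apply it with $G=C_p$ and $F$ a point outside $G$.

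(2) Dimension zero is given by Theorem 1. Let $0<h\le h^*(w)$, and put
$$(\rho_k,m_k)=\begin{cases}(r_k,w_k),&h\le Q-1,\\(\ell_k,M_k),&h>Q-1.\end{cases}$$
Then $\rho_k\to0$ and $m_k\gtrsim1$. For large $k$, the function $\Lambda_k(p)$ decreases in $p$. So $\liminf_k m_k\rho_k^{p'}>0$ for all $p'<h$ close to $h$, and hence $m_k\rho_k^p\to\infty$ for every $p<h$.

Choose $p_n\in(0,h)$ with $p_n\to h$. There are integers $k_n$ such that
$$N(C_{p_n},\rho_k)\le2^{-n}m_k\qquad(k\ge k_n).$$
Choose $0<\varepsilon_n\le1/n$ with $\varepsilon_n\le\rho_k$ for all $k<k_n$. The set
$$S=\bigcup_n\bigl(C_{p_n}\cap B(x_0,\varepsilon_n)\bigr)$$
is compact and null, and $\dim_HS=h$. For each $k$, the pieces with $k_n>k$ lie in the single ball $B(x_0,\rho_k)$. Therefore $N(S,\rho_k)\le1+m_k\lesssim m_k$.

Apply Proposition 9 as in part (1), with $S$ in place of $C_p$. Adding countably many points does not change the Hausdorff dimension. ∎

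## 6. Proof of Theorem 3

Put $\beta=(Q-1)/Q$ and $\gamma=\min\{b,s/\beta\}$. Rearranging shows that (I) and (II) together are equivalent to
$$a(Q-\gamma)\le s(Q-a).\tag{11}$$

### Necessity

The inequalities $0\le h\le a\le b\le Q$ are standard, and $0\le s\le a$ follows from Lemma 5. Take $w_k=W_k(E)$, and let $k\to\infty$ along a sequence with $w_k=2^{(s+o(1))k}$.

By (3), condition (A3) reads $N_k^\beta\lesssim w_k$. Hence $N_k\le2^{(\gamma+o(1))k}$ along this sequence. By (3) and (A1),
$$N_i\lesssim w_k+2^{-(k-i)Q}N_k\qquad(i\le k).$$

If $s=a$, then $\gamma\ge a$ and (11) is trivial. Otherwise, take $\theta\in(s/a,1)$ and $i=\lfloor\theta k\rfloor$. We obtain
$$a\theta\le\max\{s,\ \gamma-Q(1-\theta)\}.$$
Since $a\theta>s$, this gives $Q-\gamma\le\theta(Q-a)$. Letting $\theta\downarrow s/a$ proves (11).

Now suppose $h>s$, and take $p\in(s,h)$. By (4), $\liminf\Lambda_k(p)>0$, whereas $\liminf w_kr_k^p=0$. Hence $p>Q-1$. Letting $p\downarrow s$ gives $s\ge Q-1$. Along our sequence,
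$$V_k\le2^{(b-Q+o(1))k},\qquad P_k=2^{(s-Q+1+o(1))k}.$$
Consequently
$$(p-Q+1)(b-Q)+(Q-p)(s-Q+1)\ge0.$$
Letting $p\uparrow h$ proves (III).

### Sufficiency

Let $(h,s,a,b)$ satisfy the stated conditions. From (11) and $s\le a$ we get $\gamma\ge a$. By Theorem 2, it suffices to construct an admissible $w$ with $h^*(w)\ge h$ whose realizations have the prescribed values of $s,a,b$.

**The sequence.** Choose positive integers $K_n$ with $K_{n+1}\ge2^{QnK_n}$. Put
$$(s_n,\gamma_n)=\begin{cases}(s,\gamma),&n\text{ odd},\\(a,b),&n\text{ even}.\end{cases}$$
For $K_{n-1}\le k<K_n$, define
$$\omega(k)=\max\Bigl\{\max_{m<n}\gamma_mK_m,\ \min\{ak,\ s_nK_n+\sqrt{K_n}\}\Bigr\}.$$
Since $\gamma_n\ge a$, the function $\omega$ is nondecreasing. It satisfies
$$\min\{ak,\ sk+\sqrt k\}\le\omega(k)\le bk.\tag{12}$$
For $k\ge K_1$ set
$$\xi_k=\min\{2^{\omega(k)},k^{-2}2^{Qk}\},\qquad\eta_k=\sum_{j\ge k}2^{-(j-k)Q}\xi_j,\qquad w_k=\xi_k+\eta_k^\beta.$$
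The finitely many earlier terms of $w$ are irrelevant. Note that $\xi_k\ge k^{-2}2^{\omega(k)}$.

For large $k$, the sequences $\xi$ and $\eta$ are finite, nondecreasing and at least $1$. Since $\eta_j\le2^{(j-k)Q}\eta_k$ for $j\ge k$, we have
$$\sum_{j\ge k}2^{-(j-k)Q}\eta_j^\beta\le2\eta_k^\beta\le2\eta_k.$$
Thus $V_k\asymp r_k^Q\eta_k$, and $w$ is admissible. By (3), every realization has $N_k\asymp\eta_k$.

The growth of $K_n$ gives the tail bound
$$\sum_{j\ge K_{n+1}}2^{-(j-k)Q}\xi_j\le2^{Qk}\frac2{K_{n+1}}\le2\qquad(k\le nK_n).\tag{13}$$

Call $k\in[K_{n-1},K_n)$ *exceptional* if $\omega(k)<ak$. In that case $n$ is odd and $ak>\omega(k)\ge sK_n$. In particular $a>0$, so $s>0$ by (I), and $K_n\lesssim k$. Using the term $j=K_n$ of $\eta_k$, we obtain, for exceptional $k$,
$$V_k\gtrsim k^{-2}2^{-(Q-\gamma)K_n},\qquad P_k\ge k^{-2}2^{(s-Q+1)K_n}.\tag{14}$$

**The upper Minkowski dimension is $b$.** We have $\eta_k\lesssim2^{bk}$. This follows from (12) if $b<Q$, and from $\xi_j\le j^{-2}2^{Qj}$ if $b=Q$. Conversely, $\eta_{K_n}\ge K_n^{-2}2^{bK_n}$ for even $n$.

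**The lower Minkowski dimension is $a$.** For exceptional $k$, (11) gives
$$(Q-\gamma)K_n\le(Q-a)sK_n/a\le(Q-a)k.$$
By (14), $\eta_k\gtrsim k^{-2}2^{ak}$ for these $k$. For the other $k$ this bound is immediate.

The matching upper bound is trivial if $a=Q$. If $a<Q$, note that $\omega(j)\le bK_n+aj$ for $K_n\le j<K_{n+1}$. Together with (13), this gives at $k=nK_n$
$$\eta_k\lesssim2^{bK_n+ak}=2^{(a+o(1))k}.$$

**The lower Whitney exponent is $s$.** By (12), $w_k\ge k^{-2}2^{sk}$. For the converse, let $n$ be odd and $k=K_n-1$. Then $\omega(k)\le(s+o(1))k$. Also
$$\eta_k\le\eta_{K_n}\le2^{(\gamma+o(1))k}.$$
This is trivial if $\gamma=Q$. Otherwise it follows from (13) and the bound $\omega(j)\le bK_{n-1}+\gamma j$ for $K_n\le j<K_{n+1}$. Since $\beta\gamma\le s$, we get $w_k\le2^{(s+o(1))k}$.

**We have $h^*(w)\ge h$.** From $V_k\ge r_kP_k$ we get $\Lambda_k(p)\ge w_kr_k^p$ for all $p$. So $h^*(w)\ge s$, which settles the case $h\le s$.

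Suppose $h>s$. By (III), $s\ge Q-1$, and therefore $\gamma=b$. Since $a\ge h>Q-1$, (12) gives
$$P_k\ge k^{-2}2^{\sqrt k}\quad\text{for large }k.$$
Moreover,
$$V_k^{\,h-Q+1}P_k^{\,Q-h}\gtrsim k^{-2}.$$
For exceptional $k$ this follows from (14) and (III). For the other $k$, the left side is at least $w_kr_k^h\ge k^{-2}2^{(a-h)k}$.

Since $V_k$ is bounded, for $Q-1<p<h$ we conclude that
$$\Lambda_k(p)=V_k^{\,h-Q+1}P_k^{\,Q-h}\,(P_k/V_k)^{h-p}\longrightarrow\infty.$$
Hence $h^*(w)\ge h$, and Theorem 2(2) provides the required set. ∎
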